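\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bP}{\bar{\Phi}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Dualities and Exact $N=16$ Supersymmetry\\ in String Quantum Cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
An $N=16$ supersymmetric quantum cosmology is constructed on the curved moduli space ${\rm O}(9,n)/[{\rm O}(9)\times{\rm O}(n)]$. For $n=9$ its bosonic sector is the Neveu--Schwarz/Neveu--Schwarz action on a nine--torus. The supercharges are given in closed form and their quantum algebra is shown to close to all orders in the fermions, also in the presence of any fluxes that obey the Jacobi identity. For vanishing flux the Hamiltonian reduces to the Casimir operator of the duality group and a free dilaton term, and the constraints are analyzed in the full fermionic Fock space. All duality--invariant states are classified, and there are five when $n=9$. In that case there are also $2^{64}$ propagating states for each generic momentum and sign of the frequency, and their wave packets have a conserved, positive norm.
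\end{abstract}

\noindent PACS NUMBERS: 04.65.$+$e, 11.25.Mj, 11.30.Pb, 98.80.Qc

\section{Introduction}

In canonical quantum gravity the state of the universe obeys the Wheeler--DeWitt equation \cite{dewitt}. String theory supplies two principles that restrict this equation. One is duality. When the metric, dilaton and two--form of the Neveu--Schwarz/Neveu--Schwarz (NS--NS) sector depend only on time, the effective action in $d+1$ dimensions has a global ${\rm O}(d,d)$ symmetry \cite{mv}, which the quantum theory inherits \cite{gmv}. The other is supersymmetry, which replaces the second--order equation by a system of first--order constraints.

Lidsey and Maharana combined the two \cite{lm}. They found an $N=2$ extension of the ${\rm O}(d,d)$ model for non--positive dilaton potentials, obtained a unique duality--invariant state with no fermions, and gave the form of the one--fermion states. An $N=4$ version was later analyzed in the same two sectors \cite{al}. In both works the entries of the moduli matrix become unconstrained superfields. The curvature of the moduli space and the associated four--fermion terms therefore do not appear.

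The NS--NS fields, however, belong to a supergravity with sixteen supercharges. Kleinschmidt and Nicolai wrote its reduction to one dimension in ${\rm SO}(9,9)$ invariant form, classically and up to higher--order fermionic terms in the Lagrangian \cite{kn}. Such terms are also truncated in the quantization of supersymmetric cosmological billiards \cite{kkn} and in the recent maximal supergravity in one dimension \cite{cs}. They must be kept if one is to decide whether the quantum constraints are consistent. This has been done for Bianchi models with four supercharges \cite{cg,ds1} and, by Damour and Spindel, for five--dimensional supergravity with eight \cite{ds2}. We know of no such result with sixteen.

The present paper provides one. We construct sixteen supercharges on the curved moduli space and derive their exact quantum algebra, Eq.~(\ref{algebra}). The construction allows any number of vector multiplets, as well as flux potentials of either sign. For vanishing flux we classify the duality--invariant states and count the propagating ones, with no restriction on the number of fermions.

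Section 2 sets up the bosonic model. The supercharges and their algebra are derived in Section 3 and the states are found in Section 4. Section 5 discusses the scope of the results.

We set $\hbar=1$ and sum over repeated indices.

\section{O(9,n) Covariant Wheeler--DeWitt Equation}

\subsection{Effective Action}

After reduction to one dimension, the tree--level action takes the form \cite{mv,ms,km}
\begin{equation}
\label{action}
S=\int d\tau\left[\bP'^2+\frac18{\rm Tr}\left(M'(M^{-1})'\right)+Ve^{-2\bP}\right],
\end{equation}
where $\bP$ is the shifted dilaton and $d\tau=e^{\bP}dt$. The moduli matrix is $M=gg^T$, where $g\in{\rm O}(9,n)$ preserves $\eta={\rm diag}(1_9,-1_n)$. We take $n\ge2$. The case $n=9$ is the ten--dimensional NS--NS model, and $n>9$ adds $n-9$ vector fields, so that $n=25$ for the heterotic string. The case $n=d<9$ is the NS--NS model in $d+1$ dimensions together with the $9-d$ vectors of its supergravity multiplet.

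Spatial curvature, three--form flux and non--Abelian gauge couplings are described by a constant, totally antisymmetric tensor $f_{ABC}$ that obeys the Jacobi identity \cite{km}. Its components in the frame $g$ are functions of the moduli. They are denoted by $f_{abc}$, $f_{abi}$, etc., where $a=1,\dots,9$ and $i=1,\dots,n$. The Jacobi identity includes
\begin{equation}
\label{jacobi}
f_{e[ab}f_{cd]e}=f_{i[ab}f_{cd]i}.
\end{equation}
We normalize $f$ so that
\begin{align}
\label{V}
V&=\tfrac1{96}f_{ABC}f_{A'B'C'}\left(M^{AA'}M^{BB'}M^{CC'}-3M^{AA'}\eta^{BB'}\eta^{CC'}-2\eta^{AA'}\eta^{BB'}\eta^{CC'}\right)\nonumber\\
&=\tfrac18f_{abi}f_{abi}-\tfrac1{24}f_{abc}f_{abc}.
\end{align}
The term independent of $M$ is a cosmological constant, which we do not require to vanish. The toroidal model has $f=0$.

\subsection{Quantum Cosmology}

To respect the condition $M\eta M=\eta$, we regard the wavefunction as a function of $\bP$ and $g$. Let $G$ be the double cover of the identity component of ${\rm O}(9,n)$ with maximal compact subgroup $G_c={\rm Spin}(9)\times{\rm SO}(n)$. In terms of matrix units, its generators are $X_{ai}=e_{ai}+e_{ia}$, $J_{ab}=e_{ab}-e_{ba}$ and $J_{ij}=e_{ij}-e_{ji}$. They act as left--invariant vector fields, with
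\begin{equation}
\label{XX}
[X_{ai},X_{bj}]=\delta_{ij}J_{ab}+\delta_{ab}J_{ij}.
\end{equation}
This commutator expresses the curvature of the coset. The Casimir operator is
\begin{equation}
\label{casimir}
{\cal C}=X_{ai}X_{ai}-\tfrac12J_{ab}J_{ab}-\tfrac12J_{ij}J_{ij}.
\end{equation}
A bosonic wavefunction is annihilated by $J_{ab}$ and $J_{ij}$ and satisfies
\begin{equation}
\label{wdw}
\left[{\cal C}-\partial^2-4Ve^{-2\bP}\right]\Psi=0,\qquad\partial\equiv\partial/\partial\bP .
\end{equation}

Duality acts by left multiplication of $g$. The flux gauges the subgroup generated by the matrices $(t_A)^B{}_C=\eta^{BB'}f_{AB'C}$. The corresponding right--invariant vector fields ${\cal G}_A$ give the Gauss constraints ${\cal G}_A\Psi=0$. We shall need the frame components
\begin{equation}
\label{gauss}
{\cal G}_a\equiv g^A{}_a{\cal G}_A=f_{abi}X_{bi}+\tfrac12f_{abc}J_{bc}-\tfrac12f_{aij}J_{ij}.
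\end{equation}

\section{Supersymmetric String Quantum Cosmology}

\subsection{N=16 Supersymmetry}

Let $\gamma^a$ be the real, symmetric $16\times16$ Dirac matrices of ${\rm Spin}(9)$. As in Ref.~\cite{kn}, the partners of the moduli and the dilaton are spinors $\psi^i_\alpha$ and $\chi_\alpha$. We quantize them by imposing
\begin{equation}
\{\psi^i_\alpha,\psi^j_\beta\}=\delta^{ij}\delta_{\alpha\beta},\qquad
\{\chi_\alpha,\chi_\beta\}=-\delta_{\alpha\beta},\qquad
\{\psi^i_\alpha,\chi_\beta\}=0 .
\end{equation}
The minus sign arises because $\bP$ is timelike. The Fock space ${\cal F}$ has dimension $2^{8(n+1)}$. It has a positive inner product for which $\psi^i$ and $\psi^0\equiv-i\chi$ are Hermitian.

For any $16\times16$ matrix $Y$ we write
\begin{equation}
\tilde Y\equiv\gamma^aY\gamma^a,\qquad S_{ab}(Y)\equiv-\tfrac14\tr(\gamma^{ab}Y),
\end{equation}
where $\tr$ is the trace over spinor indices. We introduce the bilinears
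\begin{equation}
K_{\alpha\beta}=\tfrac12[\psi^i_\alpha,\psi^i_\beta],\qquad
R_{\alpha\beta}=-\tfrac12[\chi_\alpha,\chi_\beta],\qquad
L_{ij}=\tfrac12[\psi^i_\alpha,\psi^j_\alpha].
\end{equation}
The operators $S_{ab}\equiv S_{ab}(K+R)$ and $L_{ij}$ generate a representation $\sigma$ of $G_c$ on ${\cal F}$. The wavefunction takes values in ${\cal F}$ and obeys $\Psi(gr)=\sigma(r)^{-1}\Psi(g)$ for $r\in G_c$, that is,
\begin{equation}
\label{local}
(J_{ab}+S_{ab})\Psi=0,\qquad(J_{ij}+L_{ij})\Psi=0 .
\end{equation}

With $T\equiv K+\tilde K$, $F\equiv\frac16f_{abc}\gamma^{abc}$ and $F_i\equiv\frac12f_{abi}\gamma^{ab}$, the supercharges are
\begin{equation}
\label{Q}
Q_\alpha=X_{ai}(\gamma^a\psi^i)_\alpha+\chi_\alpha\left(\partial+\tfrac{11}2\right)-\tfrac12(T\chi)_\alpha+ie^{-\bP}\left(F_i\psi^i-F\chi\right)_\alpha .
\end{equation}
The constant $11/2$ can be changed by rescaling $\Psi$ with an exponential of $\bP$. The $Q_\alpha$ form a spinor of $G_c$. They commute with every duality transformation that preserves $f$, and in particular with ${\cal G}_A$.

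To state their algebra, take a real, commuting spinor $\ep$ and define
\begin{gather}
Q(\ep)=\ep_\alpha Q_\alpha,\qquad E=\ep\ep^T,\qquad v^a=\ep\gamma^a\ep,\qquad\hat v=v^a\gamma^a,\nonumber\\
\Lambda=\tfrac32|\ep|^2+\tfrac12\hat v-2E .
\end{gather}
We shall prove that, for every $\Psi$ satisfying Eq.~(\ref{local}),
\begin{equation}
\label{algebra}
2Q(\ep)^2\Psi=\left[|\ep|^2H+\chi_\alpha\Lambda_{\alpha\beta}Q_\beta+2ie^{-\bP}v^a{\cal G}_a\right]\Psi ,
\end{equation}
where
\begin{align}
\label{H}
H={}&{\cal C}-\partial^2+\tfrac14(n+7)^2-4Ve^{-2\bP}\nonumber\\
&+ie^{-\bP}\left(\tfrac12\psi^iF\psi^i+\tfrac32\chi F\chi-2\psi^iF_i\chi-f_{aij}\psi^i\gamma^a\psi^j\right).
\end{align}
Since $\ep$ is arbitrary, Eq.~(\ref{algebra}) expresses all 136 anticommutators $\{Q_\alpha,Q_\beta\}$ in terms of constraints that stand on the right. This is the form of algebra found in lower dimensions in Refs.~\cite{ds1,ds2}. The commutator of $H$ with $Q(\ep)$ follows from it, because $Q(\ep)$ commutes with its own square.

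The operator (\ref{H}) extends that of Eq.~(\ref{wdw}). Its four--fermion terms are contained entirely in ${\cal C}$, through Eqs.~(\ref{casimir}) and (\ref{local}). Physical states satisfy Eq.~(\ref{local}) and $Q_\alpha\Psi={\cal G}_A\Psi=0$, and hence $H\Psi=0$.

\subsection{Quantum Constraints}

We first prove Eq.~(\ref{algebra}) for $f=0$. By homogeneity we may set $|\ep|=1$.

An antisymmetrized product $Y$ of $p$ Dirac matrices has $\tilde Y=(-1)^p(9-2p)Y$. The symmetric matrices are spanned by $p=0,1,4$, and checking these cases gives $\tilde Y=Y+\frac12\tr Y-\frac12\tr(\gamma^aY)\gamma^a$. In particular,
\begin{equation}
\label{fierz}
\tilde E=E+\tfrac12(1-\hat v).
\end{equation}
This is the Fierz identity that underlies supersymmetric matrix mechanics \cite{dhn}. The antisymmetric matrices are spanned by $p=2,3$. For two such matrices,
\begin{gather}
\label{id1}
S_{ab}(Y)\gamma^{ab}=3Y+\tilde Y,\qquad4S_{ab}(Y)\gamma^b=[\gamma^a,3Y+\tilde Y],\\
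\label{id2}
S_{ab}(Y)S_{ab}(Y')=-\tfrac14\tr[(3Y+\tilde Y)Y'],\\
\label{id3}
\tr[\gamma^a(\tilde YY'+Y\tilde Y')]=2\tr(\gamma^aYY')=2\tr(\gamma^aY'Y).
\end{gather}
The first relation is checked on $p=2,3$ and implies the next two. The last follows by anticommuting $\gamma^a$ with the adjacent Dirac matrix in $\tilde Y$ and transposing.

Factor ordering is controlled by symmetry. A product of two fermion bilinears is the sum of a totally antisymmetrized quartic term, a bilinear and a constant. The products of two $\psi$--bilinears that occur below are quadratic in $\ep$ and invariant under ${\rm Spin}(9)\times{\rm O}(n)$. Their bilinear parts would have to pair $K$, which lies in the ${\bf36}+{\bf84}$, with $E$, which lies in the ${\bf1}+{\bf9}+{\bf126}$. They therefore vanish. For the same reason, the entries of $K$ may be treated as commuting in these products.

Two ordering constants are required. For symmetric $Y$, let $L^Y_{ij}=\frac12Y_{\alpha\beta}[\psi^i_\alpha,\psi^j_\beta]$. The operators $L^Y_{ij}L_{ij}$ and $\tr(YK^2)$ have the same quartic part, and no bilinear part since $\tr(YK)=0$. Their constant parts are $-\frac14n(n-1)\tr Y$ and $\frac{15}4n\,\tr Y$, respectively. Thus
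\begin{equation}
\label{howe}
L^Y_{ij}L_{ij}=\tr(YK^2)-\kappa\,\tr Y,\qquad\kappa\equiv\tfrac14n(n+14).
\end{equation}
Secondly, $R_{\alpha\beta}=-\chi_\alpha\chi_\beta-\frac12\delta_{\alpha\beta}$, together with $\chi_\alpha\chi_\alpha=-8$ and $\chi\gamma^a\chi=0$, gives $R\chi=\frac{15}2\chi$ and $\tilde R\chi=-\frac92\chi$. With Eq.~(\ref{id2}) it follows that
\begin{equation}
\label{RR}
(3R+\tilde R)\chi=18\chi,\qquad S_{ab}(R)S_{ab}(R)=-36 .
\end{equation}

Let $D_\alpha$ be the first term in Eq.~(\ref{Q}). Then $D\equiv\ep_\alpha D_\alpha=X_{ai}\xi^{ai}$, where $\xi^{ai}=\ep\gamma^a\psi^i$ and $\{\xi^{ai},\xi^{bj}\}=\delta^{ab}\delta^{ij}$. This is a Dirac operator on the coset, and we square it in the manner of Parthasarathy \cite{par}. Eqs.~(\ref{XX}), (\ref{casimir}) and (\ref{local}) give, acting on $\Psi$,
\begin{equation}
2D^2={\cal C}+\tfrac12S_{ab}S_{ab}+\tfrac12L_{ij}L_{ij}-(\ep\gamma^aK\gamma^b\ep)S_{ab}-L^{\tilde E}_{ij}L_{ij}.
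\end{equation}
The terms quartic in $\psi$ are evaluated with Eqs.~(\ref{fierz})--(\ref{howe}):
\begin{align}
(\ep\gamma^aK\gamma^b\ep)S_{ab}(K)&=\tfrac14\ep\tilde K(3K+\tilde K)\ep-\tfrac14\tr[\tilde EK(3K+\tilde K)]\nonumber\\
&=\tfrac14\ep T^2\ep-\ep K^2\ep+\tfrac12S_{ab}(K)S_{ab}(K)+\tfrac12\tr(\hat vK^2),\\
L^{\tilde E}_{ij}L_{ij}&=\ep K^2\ep+\tfrac12L_{ij}L_{ij}-\tfrac12\tr(\hat vK^2)-\kappa .
\end{align}
Using Eq.~(\ref{RR}) and writing $U\equiv(\ep\gamma^aK\gamma^b\ep)S_{ab}(R)$, we obtain
\begin{equation}
\label{D2}
2D^2={\cal C}+\kappa-18-\tfrac14\ep T^2\ep+S_{ab}(K)S_{ab}(R)-U .
\end{equation}

The operator $\ep\chi$ anticommutes with $D$ and, since $\ep T\ep=0$, with $\ep T\chi$. Therefore
\begin{equation}
\label{Q2}
2Q(\ep)^2=2D^2-\left(\partial+\tfrac{11}2\right)^2+\tfrac12(\ep T\chi)^2-\{D,\ep T\chi\}.
\end{equation}
With $m_\beta\equiv(\ep T)_\beta$, the third term is
\begin{equation}
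\label{T2}
\tfrac12(\ep T\chi)^2=\tfrac14\ep T^2\ep-\tfrac14[m_\beta,m_\gamma]R_{\beta\gamma}.
\end{equation}
It cancels the term $\ep T^2\ep$ in Eq.~(\ref{D2}). This cancellation depends on the dilaton being timelike.

For the fourth term, put $\gamma^0\equiv1$ and sum $\mu,\nu$ over $0,\dots,9$ with all signs positive, so that $T=\gamma^\mu K\gamma^\mu$. For any commuting spinor $u$,
\begin{equation}
\label{upsi}
\{u\psi^i,\ep T\chi\}=\psi^i\left[(u\gamma^\mu\ep)\gamma^\mu-\gamma^\mu\ep u^T\gamma^\mu\right]\chi .
\end{equation}
When $u=\gamma^a\ep$, the matrix in brackets is
\begin{equation}
v^a+\gamma^a-E\gamma^a-2\gamma^aE+\tilde E\gamma^a=\gamma^a\Lambda .
\end{equation}
The fourth term is thus $\chi_\alpha\Lambda_{\alpha\beta}D_\beta$. We eliminate $D_\beta$ in favour of $Q_\beta$ and use $\tr\Lambda=22$ to find
\begin{equation}
\label{cross}
-\{D,\ep T\chi\}=\chi\Lambda Q+11\left(\partial+\tfrac{11}2\right)+\tfrac12\tr(\Lambda TR).
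\end{equation}
Since $\kappa-18+\frac{121}4=\frac14(n+7)^2$, Eqs.~(\ref{D2})--(\ref{cross}) yield Eq.~(\ref{algebra}) up to the remainder
\begin{equation}
\label{rem}
\Delta=S_{ab}(K)S_{ab}(R)-U-\tfrac14[m_\beta,m_\gamma]R_{\beta\gamma}+\tfrac12\tr(\Lambda TR).
\end{equation}

To evaluate it, we use the ${\rm so}(16)$ relations
\begin{equation}
[uKw,u'Kw']=(wu')\,uKw'-(uu')\,wKw'+(ww')\,u'Ku-(uw')\,u'Kw .
\end{equation}
The first and last terms contribute equally, and
\begin{equation}
[m_\beta,m_\gamma]R_{\beta\gamma}=-2\ep\gamma^\nu\gamma^\mu R\gamma^\nu K\gamma^\mu\ep+(\ep\gamma^\mu\gamma^\nu\ep)\tr(\gamma^\mu K\gamma^\nu R)-4U .
\end{equation}
The middle term is $\tr(TR)+2\tr(\hat vKR)$. In the first we substitute $\gamma^\nu\gamma^aR\gamma^\nu=\gamma^a(R-\tilde R)+2R\gamma^a$ and apply Eq.~(\ref{fierz}):
\begin{equation}
\ep\gamma^\nu\gamma^\mu R\gamma^\nu K\gamma^\mu\ep=2\ep TR\ep+\tfrac12\tr[(1-\hat v)(R-\tilde R)K].
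\end{equation}
Eq.~(\ref{id3}) then implies that
\begin{equation}
[m_\beta,m_\gamma]R_{\beta\gamma}=-4\ep TR\ep+2\tr(\tilde KR)+\tr(\hat vTR)-4U .
\end{equation}
The terms $U$, $\ep TR\ep$ and $\tr(\hat vTR)$ drop out of Eq.~(\ref{rem}), leaving
\begin{equation}
\Delta=-\tfrac14\tr[(3K+\tilde K)R]-\tfrac12\tr(\tilde KR)+\tfrac34\tr(TR)=0 .
\end{equation}
This establishes the algebra for the toroidal model.

\subsection{Flux Potentials}

We now write $Q_\alpha=Q^0_\alpha+ie^{-\bP}W_\alpha$ and $W=\ep_\alpha W_\alpha$. The square of the new term follows from
\begin{align}
\label{F2}
F^2&=\tfrac14f_{abe}f_{cde}\gamma^{abcd}-\tfrac16f_{abc}f_{abc},\\
F_iF_i&=\tfrac14f_{abi}f_{cdi}\gamma^{abcd}-\tfrac12f_{abi}f_{abi}.
\end{align}
By Eq.~(\ref{jacobi}), $2W^2=\ep(F^2-F_iF_i)\ep=4V$. This produces the potential in Eq.~(\ref{H}).

The part of $2Q(\ep)^2-\chi\Lambda Q$ that is linear in $f$ is $2ie^{-\bP}$ times
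\begin{equation}
\label{linear}
\{\xi^{ai},W\}X_{ai}+\xi^{ai}(X_{ai}W)-(\ep\chi)W-\tfrac12\{\ep T\chi,W\}-\tfrac12\chi_\alpha\Lambda_{\alpha\beta}W_\beta .
\end{equation}
The first term equals $v^af_{abi}X_{bi}$. The generator $X_{ai}$ exchanges the frame vectors labelled by $a$ and $i$, so
\begin{equation}
X_{ai}F=\tfrac12\{\gamma^a,F_i\},\qquad X_{ai}F_j=-f_{cij}\gamma^{ac}+\tfrac12\delta_{ij}\{\gamma^a,F\},
\end{equation}
where $\{\gamma^a,F\}=f_{abc}\gamma^{bc}$. We sort the other four terms according to the components of $f$.

The component $f_{aij}$ occurs only in the second term. Only the symmetric part of the spinor matrix contributes, and we find
\begin{equation}
\label{l1}
-f_{cij}\psi^i(\tilde E\gamma^c-\gamma^cE)\psi^j=-\tfrac12f_{aij}\psi^i\gamma^a\psi^j+\tfrac12v^af_{aij}L_{ij}.
\end{equation}

The component $f_{abi}$ occurs in all four, as a matrix between $\psi^i$ and $\chi$. Using Eq.~(\ref{upsi}) with $u=-F_i\ep$, and keeping the order of Eq.~(\ref{linear}), these matrices add up to
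\begin{multline}
-\tfrac12\left(\tilde EF_i+\gamma^aEF_i\gamma^a\right)-F_iE\\
+\left(\tfrac14[F_i,\hat v]+\tfrac12EF_i+\tfrac12\gamma^aEF_i\gamma^a\right)-\tfrac12F_i\Lambda=-F_i .
\end{multline}

Finally, $f_{abc}$ multiplies $\psi\psi$ in the second and fourth terms and $\chi\chi$ in the third and fifth. No ordering constants arise, since $\ep F\ep=\tr(\hat vF)=0$. The two contributions are
\begin{align}
-\tfrac12\ep\gamma^aK\{\gamma^a,F\}\ep+\tfrac12\ep TF\ep&=-\tfrac14\tr[(1-\hat v)KF]\nonumber\\
&=\tfrac14\psi^iF\psi^i-\tfrac12v^af_{abc}S_{bc}(K),\\
\label{l4}
\chi\left(E+\tfrac12\Lambda\right)F\chi&=\tfrac34\chi F\chi-\tfrac12v^af_{abc}S_{bc}(R).
\end{align}

By Eqs.~(\ref{gauss}) and (\ref{local}), the terms proportional to $v^a$ combine into $v^a{\cal G}_a$. The others give the second line of Eq.~(\ref{H}). This completes the proof of Eq.~(\ref{algebra}). Notice that the third term in Eq.~(\ref{linear}) comes from differentiating $e^{-\bP}$. The cancellations therefore rely on the dilaton dependence of the tree--level string action.

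\section{Quantum States}

In this Section we set $f=0$, so that the whole of $G$ is a symmetry.

\subsection{Duality--invariant States}

We begin with the counterparts of the invariant state of Ref.~\cite{lm}. A $G$--invariant wavefunction depends only on $\bP$ and is annihilated by $S_{ab}$ and $L_{ij}$. Since $[S_{ab},\chi]=-\frac12\gamma^{ab}\chi$, we have $S_{ab}\gamma^{ab}\chi\Psi=36\chi\Psi$. Eqs.~(\ref{id1}) and (\ref{RR}) then give $T\chi\Psi=(18-2K)\chi\Psi$, and the constraints become
\begin{equation}
\label{inv}
\left[\psi^0_\alpha(\partial-s_0)+\psi^i_\alpha L_{i0}\right]\Psi=0,\qquad s_0\equiv\tfrac12(n+7),
\end{equation}
where $L_{i0}\equiv\psi^i_\alpha\psi^0_\alpha$. The operators $L_{i0}$ extend ${\rm so}(n)$ to ${\rm so}(n+1)$. On ${\rm SO}(n)$ singlets the Casimir operator of the larger algebra is ${\cal L}=-L_{i0}L_{i0}$.

The Hamiltonian constraint implies that $\Psi$ is a sum of two terms $e^{s\bP}w$ with $s=\pm s_0$, and each must satisfy Eq.~(\ref{inv}). Contraction with $\psi^0_\alpha$ gives
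\begin{equation}
\label{Lw}
{\cal L}w=8(s_0-s)w .
\end{equation}
This condition is also sufficient. Indeed, $\psi^j_\alpha\psi^i_\alpha L_{i0}w=(L_{ji}+8\delta_{ji})L_{i0}w=2s_0L_{j0}w$. The squared norm of Eq.~(\ref{inv}), summed over $\alpha$, is therefore $\langle\Psi,[8(s-s_0)^2+2s{\cal L}]\Psi\rangle$. When Eq.~(\ref{Lw}) holds, this equals $8(s_0^2-s^2)|\Psi|^2=0$.

The irreducible representations of ${\rm SO}(n+1)$ with an ${\rm SO}(n)$ singlet are the traceless symmetric tensors. Each contains one singlet, and ${\cal L}=l(l+n-1)$ for rank $l$. Thus $s=s_0$ selects $l=0$ and $s=-s_0$ selects $l=8$.

Now ${\cal F}$ is the spin module of the equal--rank symmetric pair ${\rm so}(17+n)\supset{\rm so}(16)\oplus{\rm so}(n+1)$. It is a multiplicity--free sum of those representations whose highest weight, shifted by the Weyl vector of the subalgebra, is a Weyl image of the Weyl vector $(\frac{n+15}2,\frac{n+13}2,\dots)$ of ${\rm so}(17+n)$ \cite{par}. The tensor of rank $l$ uses the entries $(l+\frac{n-1}2,\frac{n-3}2,\dots)$, and the other eight entries belong to ${\rm so}(16)$. Let $V^\pm_p$ have highest weight $\frac p2(1,\dots,1,\pm1)$. Then $l=0$ is paired with $V^+_{n+1}\oplus V^-_{n+1}$ and $l=8$ with $V^+_{n-1}\oplus V^-_{n-1}$.

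It remains to find the number $N_p$ of ${\rm Spin}(9)$ singlets in $V_p^+\oplus V_p^-$. We use two standard results. First, $V_p^\pm$ is the space of polynomials of degree $p$ on the cone $Z_\pm$ of pure spinors of ${\rm Spin}(16)$, which is irreducible and normal \cite{vp}. The singlets are therefore the functions on a normal, irreducible quotient variety. Second, this quotient is homeomorphic to the space of ${\rm Spin}(9)$ orbits on which the moment map vanishes \cite{kempf}.

A pure spinor, up to scale, is an orthogonal complex structure $I$ on $\mathbb R^{16}$, and its moment map is proportional to $S_{ab}(I)$. This vanishes when $I=\frac16h_{abc}\gamma^{abc}$. By Eq.~(\ref{F2}), $I^2=-1$ is then the Jacobi identity for $h$ together with a normalization, a relation familiar from Ref.~\cite{kostant}. Hence $h$ defines a non--Abelian, compact Lie algebra of dimension nine. Its semisimple part is ${\rm su}(3)$ or a sum of at most three copies of ${\rm su}(2)$. Up to rotations there are two disjoint families, namely
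\begin{equation}
\label{family}
I=x\gamma^{123}+y\gamma^{456}+z\gamma^{789},\qquad x^2+y^2+z^2=1,
\end{equation}
and the single structure defined by ${\rm su}(3)\oplus{\rm u}(1)$. Each quotient remains connected when its origin is removed, so the families have opposite chirality. In what follows we use the fact that a connected, semisimple group that fixes $I$ also fixes its pure spinor.

The three matrices in Eq.~(\ref{family}) generate an ${\rm su}(2)$, and the corresponding spinors form the cone $Z_0$ of highest weight vectors of spin two. The polynomials of degree $p$ on $Z_0$ have spin $2p$. A rotation that relates two points of $Z_0$ maps simple ideals to simple ideals. It therefore permutes the three coordinate three--planes, after composition with an element of ${\rm Spin}(6)$ if there is only one such ideal. The preimage of ${\rm SO}(3)^3$ in ${\rm Spin}(9)$ is connected and acts trivially. What remains is the rotation group $O$ of the cube, acting on $(x,y,z)$. The map from $Z_0/O$ to the quotient variety is thus bijective, and hence an isomorphism by normality.

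The group $O$ acts on the span of $Z_0$ by the spin--two representation, possibly multiplied by the sign character. The multiplicity of singlets in degree $p$ is consequently
\begin{equation}
\tfrac1{24}\left[(4p+1)+8c_p+3+6\left(1+(-1)^p\right)\right],
\end{equation}
where $c_p=1,-1,0$ for $p=0,1,2$ modulo three. The sign character could affect only the last term, and only for odd $p$, when that term vanishes. This expression is the coefficient of $t^p$ in $[(1-t^2)(1-t^3)]^{-1}$.

For the second family, the same argument identifies the quotient with a complex line divided by its stabilizer. The identity component of the stabilizer acts trivially. The outer automorphism of ${\rm su}(3)$ reverses five directions, and it must also reverse the ${\rm u}(1)$ in order to lie in ${\rm SO}(9)$. Its lift is a product of six Dirac matrices, so it squares to $-1\in{\rm Spin}(9)$ and generates the remaining components. The element $-1$ acts with opposite signs on the two chiralities, and it fixes the spinors of the first family. The lift therefore acts on the line as $\pm i$, and there is one singlet whenever $p$ is divisible by four. Altogether,
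\begin{equation}
\label{count}
\sum_{p\ge0}N_pt^p=\frac1{(1-t^2)(1-t^3)}+\frac1{1-t^4}.
\end{equation}
As a check, $N_3=1$ reproduces the unique ${\rm Spin}(9)\times{\rm SU}(2)$ singlet in the fermionic Fock space of the ${\rm SU}(2)$ matrix model \cite{hlt}.

We conclude that the duality--invariant solutions are spanned by exactly $N_{n+1}$ states proportional to $e^{(n+7)\bP/2}$ and $N_{n-1}$ states proportional to $e^{-(n+7)\bP/2}$. The ten--dimensional NS--NS model has two states varying as $e^{8\bP}$ and three as $e^{-8\bP}$. The heterotic model has five varying as $e^{16\bP}$ and six as $e^{-16\bP}$.

\subsection{Propagating States}

We turn to states that carry momentum, and take $n\ge9$. In the Iwasawa decomposition, $g=u\exp(\sum_a\beta_aX_{aa})\,r$, where $u$ is unipotent and $r\in G_c$. The $\beta_a$ are logarithmic scale factors of the torus. The plane waves are
\begin{equation}
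\label{plane}
\Psi=e^{i\omega\bP+(ik+\rho)\cdot\beta}\,\sigma(r)^{-1}w,\qquad\rho_a=\tfrac12(n+9)-a,
\end{equation}
where $w\in{\cal F}$. On these functions \cite{knapp}
\begin{equation}
\label{Cplane}
{\cal C}=-k^2-\rho^2-\tfrac12\sum_{i,j>9}L_{ij}L_{ij}.
\end{equation}
Let $n'=n-9$, and let $K'$ be the part of $K$ built from the gauginos $\psi^i$, $i>9$. By Eq.~(\ref{howe}), the last term of Eq.~(\ref{Cplane}) equals $2n'(n'+14)-\frac12\tr K'^2$. Moreover, $\rho^2-s_0^2=\sum_{j=0}^7(j+n'/2)^2=2n'(n'+14)+140$. The Hamiltonian constraint is therefore
\begin{equation}
\label{shell}
(\omega^2-k^2-\mu^2)w=0,\qquad\mu^2\equiv140+\tfrac12\tr K'^2\ge140 .
\end{equation}
The inequality holds because $K'_{\beta\alpha}=K'^{\dagger}_{\alpha\beta}$. In the NS--NS model every component of the wavefunction has $\mu^2=140$.

We now determine how many of these waves are annihilated by all sixteen supercharges. Let ${\cal F}_j$ be the space of ${\cal F}$--valued homogeneous polynomials of degree $j$ in $\ep$. Each element defines a plane wave as in Eq.~(\ref{plane}), with $G_c$ acting also on $\ep$. The covariant operators
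\begin{equation}
d_0=Q(\ep),\qquad d_1=Q(\ep)-\tfrac12\chi_\alpha\Lambda_{\alpha\beta}\frac{\partial}{\partial\ep_\beta}
\end{equation}
preserve this form and so define finite matrices ${\cal F}_0\to{\cal F}_1\to{\cal F}_2$. They commute with ${\cal C}$ and hence with $\mu^2$. We restrict them to an eigenspace of $\mu^2$, whose dimension in ${\cal F}$ we denote by $D_\mu$. The physical states form the kernel of $d_0$, and Eq.~(\ref{algebra}) states that $d_1d_0=0$ on the shell (\ref{shell}).

At $g=1$, split $X_{ai}$ into its Iwasawa components. The nilpotent component annihilates the wave and the compact one acts as a constant matrix. Both $d_0$ and $d_1$ are therefore equal to $i\ep_\alpha q_\alpha$ plus matrices independent of $(\omega,k)$, where
\begin{equation}
q_\alpha=\omega\chi_\alpha+\sum_{a=1}^9k_a(\gamma^a\psi^a)_\alpha .
\end{equation}
Multiply these constant matrices by a homogenizing variable $t$. The relation $d_1d_0=0$ then holds on the irreducible projective quadric $\omega^2=k^2+\mu^2t^2$.

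Consider a point of the quadric with $t=0$ and $\omega\neq0$. There the $q_\alpha$ and $\bar q_\alpha\equiv(q_\alpha-2\omega\chi_\alpha)/2\omega^2$ are sixteen pairs of fermionic oscillators, with $\{q_\alpha,\bar q_\beta\}=\delta_{\alpha\beta}$. The kernel of $d_0$ thus has dimension $2^{-16}D_\mu$. In addition, the usual Koszul homotopy gives
\begin{equation}
\left\{\ep_\alpha q_\alpha,\bar q_\beta\frac\partial{\partial\ep_\beta}\right\}=\ep_\alpha\frac\partial{\partial\ep_\alpha}+\bar q_\alpha q_\alpha .
\end{equation}
The right hand side commutes with $\ep_\alpha q_\alpha$ and is invertible on ${\cal F}_1$. Hence the kernel of $d_1$ equals the image of $d_0$, and
\begin{equation}
\label{ranks}
{\rm rank}\,d_0+{\rm rank}\,d_1=\dim{\cal F}_1 .
\end{equation}

Both ranks attain their maxima on a Zariski--open subset of the quadric. Their sum can never exceed $\dim{\cal F}_1$, because $d_1d_0=0$. Eq.~(\ref{ranks}) therefore shows that they are already maximal at the points just considered. It follows that there are at least $2^{-16}D_\mu$ physical states at every point of the shell, and exactly this number outside a proper algebraic subset. For real $k$ the exceptional set has measure zero. It is also bounded, since it has no real points at $t=0$.

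Summing over the eigenvalues of $\mu^2$, we obtain
\begin{equation}
\label{number}
2^{-16}\dim{\cal F}=2^{8(n-1)}
\end{equation}
states for each generic momentum and each sign of $\omega$. This is $2^{64}$ for the NS--NS model and $2^{192}$ for the heterotic model. It is the number expected from sixteen first--class fermionic constraints, so no hidden integrability condition removes further states.

By Eq.~(\ref{shell}), $\omega$ is real for real $k$ and its two signs are separated by a gap. Form a packet of positive frequency with square--integrable amplitudes $w_\mu(k)$ in the kernel of $d_0$. The invariant measure on the coset, per unit volume of the unipotent group, is $e^{-2\rho\cdot\beta}d^9\beta$. The eigenspaces of $\mu^2$ are orthogonal, so Parseval's theorem gives
\begin{equation}
\int d^9\beta\,e^{-2\rho\cdot\beta}|\Psi|^2=(2\pi)^9\sum_\mu\int d^9k\,|w_\mu(k)|^2 .
\end{equation}
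This norm has a non--negative density and does not depend on $\bP$. Duality transformations of these packets are further solutions, which depend on the remaining moduli as well.

\section{Conclusion and Discussion}

We have extended the duality--invariant quantum cosmologies of Refs.~\cite{lm,al} from two and four supercharges to sixteen, keeping the curvature of the moduli space and all fermionic terms. The quantum algebra (\ref{algebra}) has no anomaly for any $n$, and the Jacobi identity is the only condition needed on the fluxes. On the torus, the invariant states are enumerated by Eq.~(\ref{count}) and the propagating states by Eq.~(\ref{number}). The latter have a conserved, positive norm, which was one of the motivations for introducing supersymmetry in Ref.~\cite{lm}.

The scope of these results should be stated. The supercharges were constructed directly in one dimension. For $n=9$ and $f=0$ they have the field content, symmetries and bosonic limit of the reduced supergravity of Ref.~\cite{kn}, but we have not rederived their cubic term from the ten--dimensional action. The potentials covered are those of Eq.~(\ref{V}), and do not include the arbitrary non--positive function of $\bP$ allowed by $N=2$ supersymmetry. For $f\neq0$ we have established the algebra but have not solved the constraints. Corrections in $\alpha'$ and the Ramond--Ramond fields have not been included.

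Since the supercharges commute with $G$ when $f=0$, they also act on the quotient of the moduli space by the discrete T--duality group. The states of Section 4.1 descend to this quotient. The Hamiltonian constraint there is the eigenvalue equation of the Casimir operator, with the eigenvalue fixed by the dilaton frequency. It would be interesting to determine which automorphic forms satisfy the first--order constraints as well.

\end{document}
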